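# Exact limits of pulse propagation in excitable media under long-delayed feedback and backward nonlocal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control of FitzHugh–Nagumo pulses by time-delayed feedback or backward nonlocal coupling has been described by effective parameters, obtained by replacing the shifted signal with its rest value. We determine when this description is correct and compute its error, at fixed time-scale ratio and for all four coupling schemes. For long delay or range, an effective pulse followed by a nondegenerate train of decaying echoes gives a true pulse. This pulse is nonlinearly stable if the effective pulse and its echoes are stable. The speed and the propagation boundary differ from their effective values by an explicit multiple of $he^{-\lambda h}$, where $h$ is the distance to the first echo and $\lambda$ is the decay rate of the pulse front. Conversely, suppressing control creates no traveling waves where the effective medium has none. For activator self-coupling we obtain the exact threshold gain.

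**A pulse in a medium with delayed feedback is followed by copies of itself. Its front receives signals only from tissue that is almost at rest, so it behaves like a pulse in an uncontrolled medium with altered parameters. We turn this picture into theorems and find that it is optimistic: at a long but finite delay, pulses survive slightly beyond the predicted limit.**

## I. Introduction

Traveling pulses of depolarization in the cortex motivate the search for feedback that stops them. Schneider, Schöll and Dahlem [1] simulated a FitzHugh–Nagumo (FHN) medium with Pyragas feedback [2] and with nonlocal coupling. They explained the displacement of the propagation boundary $\partial P$ by mapping the controlled medium to a free one with effective parameters. The mapping assumes that the front alone decides propagation. It has no error estimate, does not depend on the delay, and gives no criterion for the "moderate control" under which it should hold.

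Later work treated distributed kernels by simulation and by linear analysis of the rest state [3], and approximated front velocities under asymmetric coupling [4]. Faye and Scheel [5] proved the existence of fast pulses with convolution coupling in the limit of slow recovery. Veerman and Schneider [6] stabilized singularly perturbed pulses by proportional control, and pointed to nonlinear stability under delayed feedback as a difficulty. Long delays are well studied for temporal solitons without a space variable [7], where feedback echoes also occur [8]. To our knowledge, the mapping of [1] has not been proved, and its error has not been computed.

We do both here. Section II gives a definition of moderate control and Sec. III two linear estimates. Section IV contains the results: the corrected speed and boundary (Theorem 1), stability (Theorem 2), the converse (Theorem 3), and an explicit threshold (Corollary 4). The method draws on the gluing of well-separated pulses [9,10], exponential weights [11], the Evans function [12], and shooting [13].

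## II. Excitable medium with augmented transmission

### A. Model and effective system

The controlled medium is

$$
\begin{pmatrix}u_t\\ \varepsilon^{-1}v_t\end{pmatrix}
=\begin{pmatrix}u-u^3/3-v+u_{xx}\\ u+\beta-\gamma v\end{pmatrix}
+K\,e_ie_j^{T}\begin{pmatrix}Fu\\ Fv\end{pmatrix},
\qquad Fs=s(x-\delta,t-\tau)-s(x,t), \tag{1}
$$

with $\varepsilon,\gamma>0$ and $\delta,\tau\ge0$. For waves moving to the left, $\delta=0$ is Pyragas feedback and $\tau=0$ is backward nonlocal coupling. The index pairs $ij=11,12,21,22$ are the schemes $uu,uv,vu,vv$. We fix a rest state $(u^*,v^*)$ with $b=-u^*>1$ and put $a=b^2-1$.

Let $w=(U,V)$ with $U=u-u^*$, and use the following table.

| scheme | $V$ | $d_1$ | $d_2$ | $\varrho$ | $\kappa$ | admissible gains |
|---|---|---|---|---|---|---|
| $uu$ | $v-v^*$ | $a+K$ | $\gamma$ | $1$ | $K$ | $K>-a/2$ |
| $uv$ | $\varrho(v-v^*)$ | $a$ | $\gamma$ | $\sqrt{1+K}$ | $K/\varrho$ | $K^2<4a\gamma(1+K)$ |
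| $vu$ | $(v-v^*)/\varrho$ | $a$ | $\gamma$ | $\sqrt{1-K}$ | $K/\varrho$ | $K^2<4a\gamma(1-K)$ |
| $vv$ | $v-v^*$ | $a$ | $\gamma+K$ | $1$ | $K$ | $K>-\gamma/2$ |

Throughout, $K$ is admissible. Its sign is called *suppressing* if $K\ge0$ for $uu,uv$ and $K\le0$ for $vu,vv$. Equation (1) becomes

$$
Mw_t=Dw_{xx}-Rw+N(U)e_1+Bw(x-\delta,t-\tau), \tag{2}
$$

where

$$
M=\operatorname{diag}(1,\varepsilon^{-1}),\quad D=\operatorname{diag}(1,0),\quad
R=\begin{pmatrix}d_1&\varrho\\-\varrho&d_2\end{pmatrix},\quad
B=\kappa e_ie_j^T,\quad N(U)=bU^2-\tfrac13U^3 .
$$

Dropping the last term of (2) gives the *effective system*. Up to rescaling, it is the system with effective parameters of [1].

### B. Pulses, echoes and moderate control

A solution $w=W(z)$, with $z=x+ct$ and $c>0$, satisfies

$$
\mathcal F(W):=cMW'-DW''+RW-N(U)e_1=BS_hW,\qquad h=\delta+c\tau, \tag{3}
$$

where $S_hW=W(\cdot-h)$. A *wave* is a bounded nonzero solution with $W(-\infty)=0$. Let $X=L^2\times L^2$ and $Y=H^2\times H^1$ on $\mathbb R$. A *pulse* is a wave in $Y$. We write $X_\alpha,Y_\alpha$ for the spaces normed by $\|e^{-\alpha z}y\|_X$ and $\|e^{-\alpha z}y\|_Y$.

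Let $W_0$ be an effective pulse at parameters $(c_0,\varepsilon_0)$, translated so that $U_0'(0)\ne0$. An *echo train* is a sequence $W_n=(U_n,V_n)$ with

$$
\mathcal F(W_n)=BW_{n-1}\quad(n\ge1),\qquad W_n\to0\ \text{in }Y. \tag{4}
$$

These equations do not contain the delay. Put $L_n(\mu)=\mu M+\mathcal F'(W_n)$, and call $\mu$ an eigenvalue of $W_n$ if $L_n(\mu)$ has a nontrivial kernel in $Y$.

**Definition.** Control is *moderate* at $W_0$ if there is an echo train such that $0$ is not an eigenvalue of any $W_n$ with $n\ge1$.

The echoes need not be small. Section IV C shows that the existence of a train is necessary, and Sec. IV D verifies the definition in explicit cases.

The characteristic equation of the effective rest state is

$$
(c\lambda-\lambda^2+d_1)(c\lambda/\varepsilon+d_2)+\varrho^2=0 .
$$

It has no imaginary root. Deforming $\varrho$ to zero shows that exactly one root $\lambda$ has positive real part. The corresponding right and left null vectors are $r=(1,\chi)$ and $l=(1,-\chi)$, with $\chi=\varrho/(c\lambda/\varepsilon+d_2)>0$.

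By standard theory [14], $W_0'$ spans the kernel of $L_0(0)$, and a function $\psi$ spans the kernel of its adjoint. We normalize $\psi$ by

$$
W_0=Ae^{\lambda z}\big[r+O(e^{\lambda z})\big]\ \ (z\le0),\qquad
\psi=A^{-1}e^{-\lambda z}\big[l+O(e^{-\eta_0z})\big]\ \ (z\ge0), \tag{5}
$$

where $A\neq0$ and $\eta_0>0$. For $q=c$ or $q=\varepsilon$ define

$$
m_q=\int\psi\cdot\partial_q(cM)\,W_0'\,dz,\qquad
G=l\cdot Br=\begin{cases}K&(uu)\\ \kappa\chi&(uv)\\ -\kappa\chi&(vu)\\ -K\chi^2&(vv).\end{cases} \tag{6}
$$

Thus $G>0$ for every nonzero suppressing gain.

The pulse $W_0$ is *stable* if $0$ is its only eigenvalue with $\operatorname{Re}\mu\ge0$ and is simple, which means $m_c\neq0$. An echo is *stable* if it has no eigenvalue with $\operatorname{Re}\mu\ge0$.

## III. Linear estimates

### A. Dissipation at the rest state

Admissibility means $|\kappa|<d_i$ if $i=j$, and $\kappa^2<4d_1d_2$ if $i\ne j$. Young's inequality therefore gives $\sigma>0$ and $\theta\ge0$ such that

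$$
\operatorname{Re}(\bar y\cdot Ry)-|\kappa||y_i||\tilde y_j|\ \ge\ \sigma|y|^2+\theta\big(|y_j|^2-|\tilde y_j|^2\big)
\qquad(y,\tilde y\in\mathbb C^2). \tag{7}
$$

One can take $\theta=|\kappa|/2$ for $i=j$, and $\theta=|\kappa|d_j/(2\sqrt{d_1d_2})$ otherwise.

Fix $\eta>0$ with $\eta^2\le\sigma/2$. When a pulse $W_0$ is given, we also require $\eta<\lambda/2$. For $\operatorname{Re}\mu\ge0$, $|\zeta|\le1$ and a bounded function $p$, put

$$
\mathcal A=\mu M+cM\partial_z-D\partial_z^2+R,\qquad
\mathcal L=\mathcal A-p\Pi-\zeta BS_h,\qquad \Pi=e_1e_1^T .
$$

**Lemma 1.**

(i) If $\omega>0$ is nonincreasing and $|\omega'|\le\eta\omega$, then, whenever the integrals converge,

$$
\operatorname{Re}\int\omega^2\,\bar y\cdot(\mathcal A-\zeta BS_h)y\ \ge\ \tfrac\sigma2\|\omega y\|^2+\|(\omega y_1)'\|^2+c\int|\omega\omega'|\,\bar y\cdot My .
$$

(ii) If $p(\pm\infty)=0$, then $\mathcal L:Y_\alpha\to X_\alpha$ is Fredholm of index zero for $\alpha\in\{0,\eta\}$. If moreover $\mathcal Ly\in X\cap X_\eta$, then $y\in Y$ if and only if $y\in Y_\eta$.

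(iii) If $|p|\le\sigma/4$ and $(\mathcal A-p\Pi)y=\zeta B\tilde y$, then

$$
\tfrac\sigma4\|\omega y\|^2+\theta\|\omega y_j\|^2\le\theta\|\omega\tilde y_j\|^2 .
$$

This holds with $\omega=1$ for $y,\tilde y\in Y$. For bounded $y,\tilde y$ it holds with $\omega=e^{-\eta_1|z|}$, where $\eta_1^2+c\eta_1\|M\|\le\sigma/2$.

*Proof.* Integration by parts turns the diffusion term into $\|(\omega y_1)'\|^2-\|\omega'y_1\|^2$ and the transport term into $-c\int\omega\omega'\,\bar y\cdot My$. Applying (7) gives (iii). It also gives (i), because

$$
\int\omega^2\big(|y_j|^2-|S_hy_j|^2\big)=\int\big(\omega(z)^2-\omega(z+h)^2\big)|y_j|^2\ge0 .
$$

By (i), the Fourier multiplier $\mathcal A-\zeta BS_h$ is invertible from $Y_\alpha$ to $X_\alpha$. The operator $p\Pi$ is compact, so the index is zero.

For the last claim of (ii), apply (i) with $\omega=\min(e^{-\eta z},e^{\eta T})$ if $y\in Y$, and with $\omega=\min(1,e^{-\eta(z-T)})$ if $y\in Y_\eta$. Since $|p|\le\sigma/4$ outside a fixed interval, $\|\omega y\|$ is bounded independently of $T$. Let $T\to\infty$, and recover the derivatives from the equation. ∎

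By (iii), every echo train decays geometrically in $X$, and hence in $Y$ by (4). Also, all but finitely many echoes are stable. The superposition

$$
\Omega_h=\sum_{n\ge0}S_{nh}W_n
$$

is therefore bounded in $Y$, uniformly in $h$.

### B. Decoupling of the echoes

**Lemma 2.** Let $h\to\infty$, $(c,\varepsilon)\to(c_0,\varepsilon_0)$ and $\|p-N'(\Omega_{h,1})\|_\infty\to0$. Let $\alpha\in\{0,\eta\}$. Let $\mu$ range over a compact subset $\mathcal K$ of the closed right half-plane that contains no eigenvalue of any $W_n$ with $n\ge1$. The following bounds eventually hold, uniformly in $\mu$ and $\zeta$.

(i) If $\mathcal K$ contains no eigenvalue of $W_0$, then $\|y\|_{Y_\alpha}\le C\|\mathcal Ly\|_{X_\alpha}$.

(ii) Let $g\in X\cap X_\eta$. Suppose that for each $\mu\in\mathcal K$ the problem $L_0(\mu)y+sg=0$, $y_1(0)=0$ has only the zero solution in $Y\times\mathbb C$. Let $g_h$ be bounded in $X_\alpha$, and let the $X_\alpha$ norm of $g_h-g$ on $(-\infty,h/2]$ tend to zero. Then

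$$
\|y\|_{Y_\alpha}+|s|\le C\big(\|\mathcal Ly+sg_h\|_{X_\alpha}+|y_1(0)|\big).
$$

*Proof.* We prove (ii); the proof of (i) is the same with $s=0$.

By Lemma 1(i) and the equation, $\|y\|_{Y_\alpha}$ is bounded by a multiple of $\|y\|_{X_\alpha}+|s|+\|\mathcal Ly+sg_h\|_{X_\alpha}$. So if the claim fails, there is a sequence with $\|y\|_{X_\alpha}+|s|=1$ along which the right side of the claim tends to zero.

Put $\hat y=e^{-\alpha z}y$. Along a subsequence, $\mu$ and $s$ converge, $\zeta e^{-\alpha h}\to\zeta_\infty$, and $S_{-nh}\hat y\rightharpoonup e^{-\alpha z}y^{(n)}$ in $Y$ for every integer $n$. Setting $W_n=0$ for $n<0$, we obtain

$$
L_n(\mu)y^{(n)}+\delta_{n0}\,sg=\zeta_\infty By^{(n-1)}\qquad(n\le0).
$$

The same equation holds for $n\ge1$ once the limit $s$ is known to vanish. If $\alpha=\eta$, then $\zeta_\infty=0$, and Lemma 1(ii) places the limits in $Y$.

For $n<0$, Lemma 1(iii) gives $y^{(n)}=0$. This is immediate if $\zeta_\infty=0$. Otherwise the $y^{(n)}$ are uniformly bounded and $\|y_j^{(n)}\|$ contracts by a fixed factor at each step from $n=-\infty$. The hypothesis on $g$ now gives $s=0$ and $y^{(0)}=0$. Induction gives $y^{(n)}=0$ for $n\ge1$.

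Thus $\hat y_1\to0$ in $L^2$ on each window $|z-nh|\le Z$. Outside finitely many such windows, $p$ is as small as we please. Hence $p\hat y_1\to0$ in $L^2$, and Lemma 1(i) gives $\|y\|_{X_\alpha}\to0$, a contradiction. ∎

## IV. Control of pulse propagation

### A. Shift of the speed and of the propagation boundary

At $\partial P$, a fast and a slow branch of pulses meet in a saddle-node bifurcation. Part (b) below locates this point under control.

**Theorem 1.** Let control be moderate at $W_0$, let $h_*=\delta+c_0\tau$, and let $\delta+\tau$ be sufficiently large.

(a) If $m_c\ne0$, then (3) with $\varepsilon=\varepsilon_0$ has a pulse $W$ with $\|W-\Omega_h\|_Y\to0$ as $\delta+\tau\to\infty$. Its speed is

$$
c=c_0+\frac{G}{m_c}\,h_*e^{-\lambda h_*}+O(e^{-\lambda h_*}). \tag{8}
$$

(b) If $m_\varepsilon\ne0$, the effective pulses near $W_0$ form a curve $\varepsilon=\varepsilon_{\rm eff}(c)$. For each $c$ in a fixed neighborhood of $c_0$, Eq. (3) has exactly one solution $(W,\varepsilon)$ near $(\Omega_h,\varepsilon_0)$ with $U(0)=U_0(0)$. If $\varepsilon_{\rm eff}'(c_0)=0>\varepsilon_{\rm eff}''(c_0)$, the largest $\varepsilon$ on this branch is

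$$
\varepsilon_P=\varepsilon_0+\frac{G}{m_\varepsilon}\,h_*e^{-\lambda h_*}+O(e^{-\lambda h_*}). \tag{9}
$$

(c) If $W_0$ is stable, then $m_c>0$. At a saddle-node as in (b) whose faster branch is stable, $m_\varepsilon>0$. In these cases every nonzero suppressing gain gives $c>c_0$ and $\varepsilon_P>\varepsilon_0$, respectively.

*Proof.* Let $q$ be $c$ in case (a) and $\varepsilon$ in case (b), and let $\hat q$ be the other parameter. At first we treat $h$ as independent of $c$.

**Existence.** By (4),

$$
\mathcal F(\Omega_h)-BS_h\Omega_h=\Big[\sum_nS_{nh}N(U_n)-N(\Omega_{h,1})\Big]e_1\to0\quad\text{in }X .
$$

The convergence is clear for a finite train of compactly supported functions. It follows in general by approximation, since $\sum\|W_n\|_Y<\infty$.

Adjoin to (3) the condition $U(0)=U_0(0)$. The derivative of this system with respect to $(W,q)$ at $\Omega_h$ is the operator of Lemma 2(ii), with $\mu=\alpha=0$, $\zeta=1$ and $g_h=\partial_q(cM)\Omega_h'$. The hypothesis on $g=\partial_q(cM)W_0'$ follows by pairing with $\psi$, since $m_q\neq0$ and $U_0'(0)\ne0$.

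The derivative has index zero, so it has a uniformly bounded inverse. It is also locally Lipschitz, uniformly in $h$. The contraction principle gives a unique solution $(W,q)$ in a ball of fixed radius, for large $h$ and $\hat q$ near its base value. The solution is continuous in $(h,\hat q)$. Its distance from the center of the ball tends to zero as $h\to\infty$ and $\hat q$ tends to its base value.

The implicit function theorem likewise gives effective pulses $W^0$ with parameter $q^0$, depending smoothly on $\hat q$ and satisfying the same phase condition. In the next two steps, $\lambda,\psi,G,m_q$ and $L^0=\mathcal F'(W^0)$ refer to $W^0$. All constants are uniform in $\hat q$.

**Weighted estimate.** Fix $\alpha\in(\lambda/2,\lambda)$. We first show $W\in Y_\alpha$.

Lemma 1(ii) with $p=N(U)/U$ gives $W\in Y_\eta$. For $\eta\le\alpha'\le\alpha$, the operator $\mathcal A$ with $\mu=0$ is invertible from $Y_{\alpha'}$ to $X_{\alpha'}$, because no characteristic root has real part in $[0,\alpha]$. The shift $S_h$ has norm $e^{-\alpha'h}$ on $X_{\alpha'}$. So $\mathcal A-BS_h$ is invertible for large $h$, and its inverses agree on the intersections of these spaces. Now $W\in Y_{\alpha'}$ implies $N(U)e_1\in X_{\alpha''}$ with $\alpha''=\min(2\alpha',\alpha)$. Finitely many such steps give $W\in Y_\alpha$.

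Put $y=W-W^0$, $s=q-q^0$, $\xi=\|y\|_{Y_\alpha}$ and $g=\partial_q(cM)(W^0)'$. Subtracting the two profile equations gives

$$
L^0y+sg=BS_hW^0+BS_hy+Qe_1+\mathcal R, \tag{10}
$$

with $|Q|\le Cy_1^2$ and $\|\mathcal R\|_{X_\alpha}\le C|s|(|s|+\xi)$.

The weight crosses no characteristic root, so $L^0$ has the same kernel and cokernel on $Y_\alpha$ as on $Y$ [14]. Since $y_1(0)=0$ and $m_q\ne0$, the quantity $\xi+|s|$ is at most a constant times the $X_\alpha$ norm of the right side of (10).

Given a small $\rho>0$, choose $Z$ large, then $h$ large and $\hat q$ close to its base value. Then $|y|\le\rho$ on $z\le h-Z$, and $y$ is bounded elsewhere. Hence

$$
\|Qe_1\|_{X_\alpha}\le C\rho\,\xi+C_Ze^{-\alpha h}.
$$

The two shifted terms in (10) are at most $Ce^{-\alpha h}(1+\xi)$. Absorbing the small terms gives

$$
\xi+|s|\le Ce^{-\alpha h},\qquad |y(z)|\le C\min\big(1,e^{\alpha(z-h)}\big). \tag{11}
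$$

**Leading term.** Pair (10) with $\psi$. Since $e^{\alpha z}\psi\in X$, the terms $BS_hy$ and $\mathcal R$ contribute $O(e^{-2\alpha h})$. Since $2\alpha>\lambda$, Eqs. (5) and (11) give $\int|\psi||Q|=O(e^{-\lambda h})$.

In $\int\psi\cdot BS_hW^0$, the regions $z<0$ and $z>h$ contribute $O(e^{-\lambda h})$. For $0<z<h$, the two exponentials in (5) cancel, and the integrand equals

$$
e^{-\lambda h}\big[G+O(e^{-\eta_0z})+O(e^{\lambda(z-h)})\big].
$$

Therefore

$$
q-q^0=\frac G{m_q}\,he^{-\lambda h}+O(e^{-\lambda h}). \tag{12}
$$

**Part (a).** The speed $c(h)$ is continuous and tends to $c_0$. The intermediate value theorem gives a solution of $h=\delta+c(h)\tau$. By (12), $|h-h_*|\le Ch^2e^{-\lambda h}$, so $h$ may be replaced by $h_*$ in (12).

**Part (b).** Insert $h=\delta+c\tau$ in (12). If $|c-c_0|\ge h_*^{-2}$, then $\varepsilon_{\rm eff}(c)\le\varepsilon_0-h_*^{-4}/C$, while the correction is exponentially small. The maximum is therefore attained where $|c-c_0|\le h_*^{-2}$. There $\lambda(c)h=\lambda h_*+O(1/h_*)$, and the correction equals its value at $c_0$ up to $O(e^{-\lambda h_*})$. This proves (9).

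**Part (c).** For real $\mu\ge0$, let $y_\mu\sim e^{\lambda_\mu z}(1,\chi_\mu)$ be the solution of $L_0(\mu)y=0$ that decays at $-\infty$. Let $\psi_\mu\sim e^{-\lambda_\mu z}(1,-\chi_\mu)$ be the adjoint solution that decays at $+\infty$. Here $\chi_\mu>0$ and $\lambda_\mu>c$. The Evans function

$$
E(\mu)=\psi_{\mu,1}y_{\mu,1}'-\psi_{\mu,1}'y_{\mu,1}-c\,\psi_\mu\cdot My_\mu
$$

is independent of $z$ and vanishes exactly at eigenvalues. Differentiating the two equations in $\mu$ and integrating over the two half-lines gives

$$
E'(0)=\int\psi_0\cdot My_0=m_c/\lambda .
$$

If $\mu>\sup N'(U_0)$, the eigenvalue equation preserves the positivity of $y_1,y_1',y_2$. Evaluating $E$ at large $z$ then shows $E(\mu)>0$. A stable pulse has no positive eigenvalue, so $E>0$ on $(0,\infty)$ and $m_c>0$.

Along the effective curve, $m_c+m_\varepsilon\varepsilon_{\rm eff}'=0$. On a stable faster branch, $m_c>0>\varepsilon_{\rm eff}'$, so $m_\varepsilon>0$. This sign persists at the saddle-node, where $m_\varepsilon\ne0$. ∎

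### B. Stability of the controlled pulse

**Theorem 2.** Let $W$ be the pulse of Theorem 1(a), with $\delta+\tau$ sufficiently large.

(a) Suppose that $W_0$ and all its echoes are stable. If a solution of (2) has a history sufficiently close to $W(x+ct)$ in $C([-\tau,0];H^1\times H^1)$, then it converges exponentially in $H^1\times H^1$ to a translate of $W(x+ct)$.

(b) If some $W_n$, $n\ge0$, has an eigenvalue with positive real part, then so does the linearization of (2) about $W$.

*Proof.* In the co-moving frame the eigenvalue problem is $\mathcal L(\mu)y=0$, with $p=N'(U)$ and $\zeta=e^{-\mu\tau}$.

**Large $\mu$.** The $(2,2)$ entry of the symbol of $\mathcal A-\zeta BS_h$ has real part bounded below by a positive constant. Hence the $(1,1)$ entry of the inverse symbol is $[\mu+ick+k^2+O(1)]^{-1}$. It tends to zero as $|\mu|\to\infty$ with $\operatorname{Re}\mu\ge0$, uniformly in $k$ and $h$. A Neumann series bounds $\mathcal L(\mu)^{-1}$ on $X$ for $|\mu|\ge\mu_1$, with $\mu_1$ independent of $h$.

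**Bounded $\mu$.** Since $\mathcal L(0)W'=0$,

$$
\mathcal L(\mu)W'=\mu g_h,\qquad g_h=MW'+\frac{1-e^{-\mu\tau}}{\mu}BS_hW' .
$$

By (11), boundedness in $Y$, and Hölder's inequality, $W'\to W_0'$ in $X_\eta$. The second term of $g_h$ has norm $O(\tau e^{-\eta h})$ in $X_\eta$, and $\tau\le h/c$. So $g_h\to g=MW_0'$ in $X_\eta$, uniformly in $\mu$.

The hypothesis of Lemma 2(ii) holds for $\mathcal K=\{\operatorname{Re}\mu\ge0,\ |\mu|\le\mu_1\}$. At $\mu=0$ this follows from $m_c\ne0$. At $\mu\ne0$, the function $y+(s/\mu)W_0'$ lies in the kernel of $L_0(\mu)$ and so vanishes; then $y_1(0)=0$ forces $s=0$.

Any eigenfunction lies in $Y_\eta$ by Lemma 1(ii). Write it as $s_0W'+y$ with $y_1(0)=0$. Then $\mathcal L(\mu)y+s_0\mu g_h=0$, and Lemma 2(ii) gives $y=0$ and $\mu=0$.

A Jordan chain at zero would give $\mathcal L(0)y+g_h=0$, where we may again arrange $y_1(0)=0$. The lemma excludes this as well. So zero is a simple eigenvalue, and it is the only one in the closed right half-plane.

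**Nonlinear stability.** Fix $\delta$ and $\tau$. By the preceding steps and a Neumann series, $\mathcal L(\mu)^{-1}$ is bounded in some half-plane $\operatorname{Re}\mu\ge-\sigma_1$, $\sigma_1>0$, away from a simple pole at zero. Differentiating in $z$ gives the same bound on $\mathcal Z=H^1\times H^1$.

The linearized equation generates a $C_0$ semigroup on the Hilbert space $\mathcal Z\times L^2(-\tau,0;\mathcal Z)$. Its resolvent is built from $\mathcal L(\mu)^{-1}$ and operators that are bounded on this half-plane [15]. By the Gearhart–Prüss theorem [16, Thm. V.1.11], a bounded resolvent on the right half-plane implies exponential decay. Thus the semigroup decays on the spectral complement of the translation mode.

Choose $T$ so that it contracts this complement by a factor $1/2$. The nonlinearity is smooth on $\mathcal Z$, and the semiflow commutes with translations. Write a state near the family of pulses as a translate of the sum of $W$ and an element $y$ of the complement. After time $T$, the new $y$ has norm at most $\frac12\|y\|+C\|y\|^2$, and the translation has changed by $O(\|y\|^2)$. Iteration proves (a).

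**Instability.** Let $\mu_*$ be an unstable eigenvalue of $W_n$, with eigenfunction $y\in Y_\eta$. Eigenvalues in the open right half-plane are isolated, and only finitely many members of the train have any. Choose a small circle around $\mu_*$ that avoids them all.

Suppose $W$ has no eigenvalue inside this circle for a sequence with $\delta+\tau\to\infty$. Lemma 2(i) with $\alpha=\eta$ and the maximum principle then bound $\mathcal L(\mu_*)^{-1}$ uniformly on $X_\eta$. But

$$
\|\mathcal L(\mu_*)S_{nh}y\|_{X_\eta}\big/\|S_{nh}y\|_{X_\eta}\to0,
$$

because $S_{-nh}p\to N'(U_n)$ boundedly and pointwise, and the shifted term has relative size $O(e^{-\eta h})$. This contradiction proves (b). ∎

### C. Suppression of all traveling waves

The next result assumes nothing about echoes. It excludes in particular slow waves with $c\sim1/\tau$, for which the shifted signal would not be near rest.

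**Theorem 3.** Let $\gamma<1$, fix $\varepsilon>0$, and let $K$ have the suppressing sign.

(a) Every sequence of waves with $\delta+\tau\to\infty$ has a subsequence whose speeds converge to a positive limit and whose translates converge locally uniformly to an effective wave. Hence, if the effective system has no wave, (1) has none for large $\delta+\tau$. If the sequence is bounded in $X$, the limit is a pulse with an echo train.

(b) Consider the branch of the effective unstable manifold on which $U>0$ near $z=-\infty$. Suppose $U\to-\infty$ along it at one speed and $U\to+\infty$ at another. Then, for large $\delta+\tau$, (1) has a wave with an intermediate speed.

*Proof.* The rest state of the retarded equation (3) is hyperbolic by Lemma 1(i). Every wave therefore decays exponentially at $-\infty$ [17, Ch. 10].

**Amplitude.** The second row of (3) gives $\sup|V|\le C\sup|U|$ on every left half-line, with $C$ independent of $c,h,\varepsilon$. For $vv$ this uses $|\kappa|<d_2$. Evaluating the first row at approximate extrema of $U$, where the cubic term dominates, bounds $\|U\|_\infty$ uniformly.

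**Upper bound on the speed.** Apply Lemma 1(i) with $\omega=\min(e^{-\eta z},e^{\eta T})$, where $T$ is so large that $N(U)/U\le\sigma/4$ on $z\le-T$. Everywhere $UN(U)\le\frac34b^2U^2$. The transport term then forces $W=0$ unless $c\eta<\frac34b^2$. The same estimate shows that $\sup|W|>\rho$ for some fixed small $\rho>0$.

**Lower bound on the speed.** Take the Fourier transform of $e^{-\alpha z}W$ for small $\alpha>0$, and eliminate $V$. With $\nu=\alpha+ik$ and $\zeta=e^{-\nu h}$, the multiplier

$$
\Theta=c\nu-\nu^2+K_1(1-\zeta)+\frac{1+K_2(1-\zeta)}{c\nu/\varepsilon+\gamma+K_3(1-\zeta)}
$$

maps $U$ to $N(U)-aU$. Here $K_1=K$ for $uu$, $K_2=|K|$ for $uv$ and $vu$, and $K_3=K$ for $vv$; the remaining constants are zero.

At $c\nu=0$, the last two terms together have real part at least $1/\gamma$ for all $|\zeta|\le1$. For $vv$ this holds because the denominator lies in the disk with diameter $[0,\gamma]$. These terms are also uniformly bounded, so $k^2$ dominates at large $k$.

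By continuity, $\inf_k\operatorname{Re}\Theta>1$ when $c$ and $\alpha$ are small, uniformly in $h$. Since $U(N(U)-aU)\le U^2$, Plancherel's theorem gives $W=0$. So the speeds lie in a compact subset of $(0,\infty)$, and $h\to\infty$.

**Passage to the limit.** Translate each wave so that $|W|$ first reaches $\rho$ at $z=0$. Along a subsequence, $c$ converges and $S_{-nh}W\to W_n$ locally, with derivatives, for every integer $n$. The limits satisfy $\mathcal F(W_n)=BW_{n-1}$.

For $n<0$ we have $|W_n|\le\rho$. Lemma 1(iii) with $\omega=e^{-\eta_1|z|}$, iterated from $n=-\infty$, gives $W_n=0$. So $W_0$ solves the effective equation, with $|W_0(0)|=\rho$ and $|W_0|\le\rho$ on $z\le0$. For small $\rho$, hyperbolicity gives $W_0(-\infty)=0$.

If the waves are bounded in $X$, then $\sum_n\|W_n\|_X^2<\infty$. The equations then give $W_n\in Y$ and $W_n\to0$ in $Y$. This proves (a).

**Shooting.** Choose $\alpha>0$ below $\lambda(c)$ on the given interval of speeds. Construct the local unstable manifold by the usual contraction on $(-\infty,0]$, in the norm weighted by $e^{-\alpha z}$. The shifted term has norm $O(e^{-\alpha h})$. For large $\delta+\tau$ we thus obtain a nonzero solution of (3) that is continuous in $c$ and tends to the effective one as $\delta+\tau\to\infty$. Continue it forward by the method of steps.

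Fix a large level $\bar U$. Wherever $|U|\ge\bar U$ is a running maximum, the bound on $V$ shows that $U''-cU'$ has the sign of $U$. So the first crossing of $\pm\bar U$ is transversal, and $|U|$ then grows monotonically without bound.

The sets of speeds at which $U$ first reaches $+\bar U$ and $-\bar U$ are therefore open and disjoint. For large $\bar U$ and $\delta+\tau$, each contains one endpoint of the interval. Some intermediate speed belongs to neither set, and its solution is a wave. ∎

### D. Explicit ranges of control

Weak control is always moderate. Indeed, let the free medium have a pulse with $m_c\ne0$ or $m_\varepsilon\ne0$. It persists in the effective system for small $|K|$. A contraction in $Y$ then gives echoes of norm at most $C(C|K|)^n$, and these are stable by Lemma 1(iii). This applies to all four schemes.

For activator self-coupling the threshold can be given in closed form.

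**Corollary 4.** Consider the scheme $uu$ with $\gamma<1$ and $1<b^2<3$. Put

$$
K_P=1-b^2/3 .
$$

(a) If $K\ge K_P$, then for every $\varepsilon>0$ there is no wave when $\delta+\tau$ is large.

(b) If $0<K<K_P$ and $\varepsilon$ is small, there is a wave for all large $\delta+\tau$.

(c) If in addition $b^2\ge2.9$, this wave can be chosen to be an exponentially stable pulse whose speed satisfies (8).

*Proof.* The effective profile equations are

$$
U''=cU'+V-P'(U),\qquad cV'=\varepsilon(U-\gamma V),\qquad
P(U)=-\tfrac1{12}U^2\big[(U-2b)^2+6(K-K_P)\big].
$$

The energy $\frac12U'^2+P(U)$ has derivative $cU'^2+VU'$.

(a) On either branch of the unstable manifold, $U,U',V$ initially share one sign. They keep it while $U'\ne0$, and meanwhile the energy increases from zero. Since $P\le0$, $|U'|$ stays bounded away from zero after any fixed point of the orbit. So $U$ is unbounded, and Theorem 3(a) applies.

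(b) For $\varepsilon=c=0$ and $V=0$ there is a homoclinic loop. For $\varepsilon=0$ and small $c>0$, the orbit follows the loop, turns back with positive energy, and escapes to $-\infty$. For large $c$ it stays above the line $U'=cU/2$ and escapes to $+\infty$. Both outcomes persist for small $\varepsilon$, because the escape level $\bar U$ does not depend on $\varepsilon$. Theorem 3(b) applies.

(c) Write $P'(U)=-\frac13U(U-U_-)(U-U_+)$. Then $0<U_-<U_+/2$ and $U_+\le2\sqrt3$. After rescaling, the effective system is the classical FHN system with threshold $U_-/U_+\in(0,\frac12)$ and inhibitor decay $\gamma U_+^2/3<4$.

For such parameters and small $\varepsilon$ there is a stable fast pulse. As $\varepsilon\to0$, it approaches the singular orbit and its speed has a positive limit [18–20]. In particular, $\|U_0\|_\infty\le3.5$.

Eliminating $V_n$ from (4) gives $U_n=\Gamma*(N(U_n)+KU_{n-1})$, where $\Gamma$ has the symbol

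$$
\frac1{c\nu-\nu^2+d_1+\varepsilon/(c\nu+\varepsilon\gamma)}
=\frac1{(\lambda-\nu)(\nu+\nu_1)}\Big(1-\frac{\nu_2-\varepsilon\gamma/c}{\nu+\nu_2}\Big).
$$

For small $\varepsilon$ we have $\nu_1>\nu_2>\varepsilon\gamma/c$, and $\lambda\nu_1\to d_1\ge1.9$. Hence $\|\Gamma\|_{L^1}\le2/(\lambda\nu_1)\le1.06$.

Now $K<1/30$. For $|U|\le0.22$ we have $|N(U)|\le0.4|U|$ and $|N'(U)|\le0.82$. Since

$$
1.06\,(0.4\cdot0.22+3.5/30)<0.22,\qquad 1.06\cdot0.82<1,
$$

each $U_n$ is obtained by contraction in $\{U\in L^2:\|U\|_\infty\le0.22\}$. Moreover $\|U_n\|\le0.07\|U_{n-1}\|$ in both $L^2$ and $L^\infty$, so we have an echo train.

Finally, $N'(U_n)<d_1$ for $n\ge1$. Thus $\operatorname{Re}\int\bar y\cdot L_n(\mu)y>0$ for $y\ne0$ and $\operatorname{Re}\mu\ge0$, and every echo is stable. Theorems 1 and 2 apply. ∎

## V. Discussion and conclusion

### A. Accuracy of the effective parameters

Under moderate control, the effective parameters give the exact long-delay limit of the pulse speed and of the saddle-node $\partial P$. Together with the echoes, they also decide stability. The leading error is independent of the echoes. It arises because the front tail of the first echo acts over the whole gap behind the pulse, which produces the factor $h$ in (8) and (9). For suppressing gains and a stable fast branch, the effective parameters overestimate the suppression.

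In Eq. (6), cross-coupling carries one factor of $\chi\le\varrho\varepsilon/(c\lambda)$, and inhibitor self-coupling carries two. Activator self-coupling carries none. This is consistent with the simulations in [1], where only the $uu$ scheme needed very long delays to match the effective boundary.

The admissible range is sharp for $vv$. If $K<-\gamma/2$ and $\tau=0$, consider modes for which $k\delta$ is an odd multiple of $\pi$. Their growth rate tends to $-\varepsilon(\gamma+2K)>0$ as $k\to\infty$, so the rest state is unstable. This agrees with the short-wave instabilities of [3] and with the failure of backward $vv$ control reported in [1].

### B. Scope of the results

The required size of $\delta+\tau$ is not explicit and may grow as $\varepsilon\to0$. Moderate control is verified here for weak gains and in Corollary 4(c). At other parameters, including those simulated in [1], it must be checked by solving the delay-free problem (4). The nondegeneracy of the effective saddle-node is a hypothesis of Theorem 1(b).

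Theorem 3 concerns waves of constant shape, so it does not exclude the step-wise patterns that strong feedback can sustain. Isotropic coupling is also outside our analysis, because it places echoes ahead of the pulse as well as behind it.

## References

1. F. M. Schneider, E. Schöll, and M. A. Dahlem, Chaos **19**, 015110 (2009); arXiv:0812.3497.
2. K. Pyragas, Phys. Lett. A **170**, 421 (1992).
3. C. A. Bachmair and E. Schöll, *Nonlocal control of pulse propagation in excitable media*, arXiv:1404.4289.
4. J. Siebert, S. Alonso, M. Bär, and E. Schöll, Phys. Rev. E **89**, 052909 (2014); arXiv:1401.3111.
5. G. Faye and A. Scheel, Adv. Math. **270**, 400 (2015); arXiv:1311.6508.
6. F. Veerman and I. Schneider, *Controlling pulse stability in singularly perturbed reaction-diffusion systems*, arXiv:2304.03342.
7. S. Yanchuk, S. Ruschel, J. Sieber, and M. Wolfrum, Phys. Rev. Lett. **123**, 053901 (2019); arXiv:1901.03524.
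8. T. G. Seidel, J. Javaloyes, and S. V. Gurevich, *Influence of time-delayed feedback on the dynamics of temporal localized structures in passively mode-locked semiconductor lasers*, arXiv:2110.08034.
9. X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).
10. B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).
11. D. H. Sattinger, Adv. Math. **22**, 312 (1976).
12. J. W. Evans, Indiana Univ. Math. J. **24**, 1169 (1975).
13. S. P. Hastings, Quart. J. Math. Oxford **27**, 123 (1976).
14. B. Sandstede, *Stability of travelling waves*, in Handbook of Dynamical Systems, Vol. 2 (North-Holland, 2002).
15. A. Bátkai and S. Piazzera, J. Math. Anal. Appl. **264**, 1 (2001); arXiv:1211.7197.
16. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000).
17. J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).
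18. C. K. R. T. Jones, Trans. Amer. Math. Soc. **286**, 431 (1984).
19. E. Yanagida, J. Math. Biol. **22**, 81 (1985).
20. P. Carter, B. de Rijk, and B. Sandstede, J. Nonlinear Sci. **26**, 1369 (2016).
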